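\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PT}{\mathcal P_T}
\newcommand{\PTp}{\mathcal P_{T^\perp}}
\newcommand{\PO}{\mathcal P_\Omega}
\newcommand{\POc}{\mathcal P_{\Omega^c}}
\newcommand{\PQ}{\mathcal P_Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\clip}{\operatorname{clip}}

\begin{document}
\title{Sharp Recovery Thresholds for\\ Compressive Principal Component Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convex recovery of an $m\times n$ matrix of rank $r$ and a sparse
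matrix of density $\rho$ from uniformly random linear measurements of their
sum, where $m\ge n$. Wright, Ganesh, Min and Ma proved that
$O((mr+\rho mn)\log^2 m)$ measurements suffice when $\rho$ is small and
$r\lesssim n/(\mu\log^2 m)$, with $\mu$ the incoherence. We show that
$O(mr+\rho mn\log(1/\rho))$ measurements suffice when
$r\lesssim n\log(1/\rho)/(\mu\log m)$. Both bounds have the optimal order for
this convex program. The result holds for any density bounded below $1/2$, and
an adversary may choose the sparse values after seeing the random support and
the measurements. For random signs and any density bounded below one, we find
the measurement threshold with its exact leading constant. The main tool is an
$\ell^1$ sampling inequality that takes the place of a dual certificate.
\end{abstract}

\section{Introduction}

Many data matrices are well described as a sum $L_0+S_0$ of a low-rank term and
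a sparse term. When the sum is observed in full, the terms can often be
separated by \emph{Principal Component Pursuit} (PCP), which minimizes
$\|L\|_*+\lambda\|S\|_1$ over all decompositions \cite{CLMW,CSPW}. Here
$\|\cdot\|_*$ is the nuclear norm and $\|\cdot\|_1$ the entrywise $\ell^1$ norm.
Since the pair has far fewer parameters than entries, one expects a small
number of measurements to be enough. This paper determines that number.

\subsection{Compressive RPCA}

In the compressive form of robust principal component analysis, one observes
the projection of $L_0+S_0$ onto a $q$-dimensional subspace
$Q\subseteq\R^{m\times n}$, with $m\ge n$. \emph{Compressive Principal Component
Pursuit} (CPCP) is the program
\begin{equation}\label{eq:cpcp}
\text{minimize}\quad \|L\|_*+\lambda\|S\|_1\quad\text{subject to}\quad
\PQ[L+S]=\PQ[L_0+S_0].
\end{equation}
Wright, Ganesh, Min and Ma \cite[Theorem 2.1]{WGMM} analyzed it for uniformly
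random $Q$, a $\mu$-incoherent $L_0$ of rank $r$, and an $S_0$ with random signs
and random support of density $\rho$. With $\lambda=1/\sqrt m$, they proved
exact recovery with high probability when
\begin{equation}\label{eq:old}
r\le \frac{cn}{\mu\log^2 m},\qquad \rho\le c,\qquad
q\ge C(mr+\rho mn)\log^2 m .
\end{equation}

\subsection{Optimal Rates and the Phase Transition}

We improve all three conditions. With $\lambda$ of order
$\sqrt{\log(1/\rho)/m}$, they can be replaced by
\[
r\le \frac{cn\log(1/\rho)}{\mu\log m},\qquad \rho\le\rho_0<\tfrac12,\qquad
q\ge C\bigl(mr+\rho mn\log(1/\rho)\bigr),
\]
with no assumption on the signs. For random signs we allow any $\rho_0<1$, and
show that optimally weighted CPCP passes from failure to success at
\[
q=(1+o(1))\Bigl(2r\bigl(m+n+\sqrt{mn}\bigr)+mn\,\psi(\rho)\Bigr),
\]
where $\psi$ is the phase transition curve of $\ell^1$ minimization. To first
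order, this is the cost of sensing the two terms separately. We also find the
threshold for $\lambda=1/\sqrt m$, where one logarithmic factor is necessary.

Section~\ref{sec:main} states the results, and Section~\ref{sec:lit} compares
them with earlier work. Section~\ref{sec:gen} sets out the framework and proves
the sampling inequality. Section~\ref{sec:prob} supplies the probabilistic
estimates, and Sections~\ref{sec:pf1} and~\ref{sec:pf2} prove the two theorems.

\section{Models and Main Results}\label{sec:main}

Let $m\ge n$ and $m\ge2$. Fix $L_0\in\R^{m\times n}$ of rank $r\ge1$, with
singular vector matrices $U\in\R^{m\times r}$ and $V\in\R^{n\times r}$.
Throughout, $\mu$ is a number such that
\begin{equation}\label{eq:inc}
\max_i\|U^*e_i\|_2^2\le \frac{\mu r}{m},\qquad
\max_j\|V^*e_j\|_2^2\le \frac{\mu r}{n}.
\end{equation}
The papers \cite{CLMW,WGMM} also assume the joint incoherence condition
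\begin{equation}\label{eq:joint}
\|UV^*\|_\infty\le\sqrt{\mu r/(mn)}.
\end{equation}
In its place we only ask that $\|UV^*\|_\infty$ be small compared with $\lambda$.

We write $\Omega\sim\mathrm{Ber}(\rho)$ if each position belongs to $\Omega$
independently with probability $\rho$. A \emph{Bernoulli--Rademacher} matrix has
independent uniform signs on such a set and zeros elsewhere. The subspace $Q$ is
Haar distributed among subspaces of dimension $q$, which is equivalent to taking
$q$ independent Gaussian measurements. Put
\[
s=\rho mn,\qquad d=mr+s .
\]
We say that CPCP \emph{succeeds} if $(L_0,S_0)$ is the unique minimizer of
\eqref{eq:cpcp}, and \emph{fails} if it is not a minimizer.

\begin{theorem}[\bf Compressive PCP Recovery]\label{thm:main}
Fix $\rho_0<1/2$. There are a numerical constant $c_\lambda>0$ and constants
$c_r,C_Q>0$ depending only on $\rho_0$ with the following property. Let
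$\Omega\sim\mathrm{Ber}(\rho)$ with $0<\rho\le\rho_0$, and suppose that
\begin{gather}
r\le c_r\,\frac{n\log(1/\rho)}{\mu\log m},\label{eq:H1}\\
\frac{2\|UV^*\|_\infty}{1-2\rho_0}\le\lambda\le
\frac{c_\lambda}{\sqrt{\rho m+\log m}},\label{eq:H2}\\
q\ge \min\Bigl\{mn,\;
C_Q\,(r+\lambda^2s)\bigl(m+\lambda^{-2}\log(1/\rho)\bigr)\Bigr\}.\label{eq:H3}
\end{gather}
Then with probability at least $1-2m^{-10}$, CPCP succeeds simultaneously for
all $S_0$ supported in $\Omega$. The set $\Omega$ and the subspace $Q$ need not
be independent.
\end{theorem}

\begin{corollary}[\bf Two Choices of Weight]\label{cor:weights}
The conclusion of Theorem~\ref{thm:main} holds in each of the following cases.
The constants depend only on $\rho_0$ in (a) and are numerical in (b).
\begin{itemize}
\item[(a)] $\lambda=\frac12c_\lambda\sqrt{\log(1/\rho)/m}$, with
$m^{-2}\le\rho\le\rho_0$, condition \eqref{eq:H1},
$\|UV^*\|_\infty\le c\sqrt{\log(1/\rho)/m}$, and
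\[
q\ge C\bigl(mr+s\log(1/\rho)\bigr).
\]
\item[(b)] $\lambda=1/\sqrt m$, with $m\ge C$, $\rho\le c$,
$r\le cn/(\mu\log m)$, $\|UV^*\|_\infty\le1/(4\sqrt m)$, and
\[
q\ge C\,d\log(mn/d).
\]
\end{itemize}
\end{corollary}

In both cases the bound on $\|UV^*\|_\infty$ follows, for large $m$, from
\eqref{eq:joint} and the rank condition. Since $\log(mn/d)\le\log n$, part (b)
contains \cite[Theorem 2.1]{WGMM}, up to the values of the constants. It saves
a logarithm in both the rank and the number of measurements, for the same
program.

We next identify the leading constant. For $g\sim\mathcal N(0,1)$, define
\[
J_\rho(\tau)=\rho(1+\tau^2)+(1-\rho)\,\E(|g|-\tau)_+^2,\qquad
\psi(\rho)=\min_{\tau\ge0}J_\rho(\tau),
\]
and let $\tau_\rho$ be the minimizer. Set
\[
\lambda_\star=\frac{\tau_\rho}{\sqrt m+\sqrt n},\qquad
q_\star=2r\bigl(m+n+\sqrt{mn}\bigr)+mn\,\psi(\rho).
\]

\begin{theorem}[\bf Phase Transition]\label{thm:sharp}
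Fix $\rho_0<1$ and $\eta\in(0,1)$. Consider a sequence of problems with
$m\to\infty$, $\rho\le\rho_0$ and $s\to\infty$, in which $\sign(S_0)$ is
Bernoulli--Rademacher and independent of $Q$. Each conclusion below holds with
probability tending to one.
\begin{itemize}
\item[(a)] Suppose $\mu r\log m=o(n\log(1/\rho))$ and
$\|UV^*\|_\infty=o(\lambda_\star)$. If $q\ge(1+\eta)q_\star$, then CPCP with
$\lambda=\lambda_\star$ succeeds.
\item[(b)] Suppose $r=o(n)$. If $q\le(1-\eta)q_\star$, then CPCP fails for all
$\lambda>0$ simultaneously.
\item[(c)] Suppose $\rho\to0$, $\mu r\log m=o(n)$ and
$\|UV^*\|_\infty=o(1/\sqrt m)$. Then CPCP with $\lambda=1/\sqrt m$ succeeds if
$q\ge(1+\eta)\,2d\log(mn/d)$, and fails if $q\le(1-\eta)\,2d\log(mn/d)$.
\end{itemize}
\end{theorem}

The hypotheses of (a) imply that of (b), because eventually
$\log(1/\rho)\le2\log m$. They hold for every $L_0$ allowed in \cite{WGMM}. For
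$\rho\le1/2$ we have $q_\star\asymp mr+s\log(1/\rho)$, so the measurement bound
of Corollary~\ref{cor:weights}(a) has the optimal order for CPCP. As an example,
take $m=n$ and $s\log(1/\rho)=o(mr)$. Then the weight $\lambda_\star$ needs about
$6mr$ measurements, while $1/\sqrt m$ needs about $2mr\log(m/r)$.

The other hypotheses of Theorem~\ref{thm:main} meet obstructions that are
present even with full observations.

\begin{proposition}[\bf Obstructions]\label{prop:obs}
In each case below, CPCP fails for every subspace $Q$.
\begin{itemize}
\item[(a)] Let $k=\lfloor\log m/(2\log(2/\rho))\rfloor\ge1$ and $1\le r\le n/k$.
There is an $L_0$ of rank $r$ satisfying \eqref{eq:inc} and \eqref{eq:joint} with
$\mu r\le8n\log(2/\rho)/\log m$ such that, for Bernoulli--Rademacher signs, with
probability at least $1-e^{-\sqrt m}$ failure occurs for all $\lambda>0$.
\item[(b)] The nonzero entries of $UV^*$ have equal magnitude and
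$\lambda<\|UV^*\|_\infty$.
\item[(c)] $\lambda^2\|S_0\|_0>n$, where $\|S_0\|_0$ counts the nonzero entries.
\item[(d)] $L_0$ is the all-ones matrix, $S_0=-\PO L_0$ and $|\Omega|\ge mn/2$.
\end{itemize}
\end{proposition}

Thus \eqref{eq:H1} and the lower bound in \eqref{eq:H2} have the right order in
the worst case. So does the upper bound in \eqref{eq:H2} when $\rho m\ge\log m$.
For arbitrary signs the density limit $1/2$ is exact. The proposition is proved
in Appendix~\ref{app:obs}. All our lower bounds concern the program
\eqref{eq:cpcp}, not arbitrary decoders.

\paragraph{Notation.} We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$
for the operator, Frobenius and entrywise maximum norms. Let
$T=\{UX^*+YV^*: X\in\R^{n\times r},\,Y\in\R^{m\times r}\}$, of dimension
$r(m+n-r)$, and write $A_\perp=\PTp A$. We abbreviate
\[
t=\sqrt m+\sqrt n,\qquad \ell=\log(1/\rho),\qquad \nu=2\mu r/n .
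\]
By \eqref{eq:inc},
$\|\PT(e_ie_j^*)\|_F^2\le\|U^*e_i\|_2^2+\|V^*e_j\|_2^2\le\nu$. The matrix $G$ has
iid $\mathcal N(0,1)$ entries and is independent of everything else. The map
$\clip_\tau$ projects each entry onto $[-\tau,\tau]$. For a real random variable
$Z$, put $|Z|_p=(\E|Z|^p)^{1/p}$. The symbols $o_P$ and $O_P$ denote orders in
probability. Unlabeled constants $c,C$ may change from line to line.

\section{Relationship to the Literature}\label{sec:lit}

For fully observed PCP with a constant fraction of errors, the weakest rank
condition we know of is $r\lesssim n/(\mu\log^2m)$, due to Cand\`es, Li, Ma and
Wright \cite{CLMW}. It was extended to densities near one in \cite{GWLCM} and to
missing entries in \cite{Li}. In these works the signs are random, or are fixed
before the support is drawn. The deterministic analyses \cite{CSPW,HKZ} allow
arbitrary signs, but in terms of $\mu$ and $r$ they tolerate a fraction of errors
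per row and column that vanishes as $\mu r$ grows. Theorem~\ref{thm:main} thus
appears to be new even for $q=mn$. The need for some control of
$\|UV^*\|_\infty$ was explained by Chen \cite{Chen} through the planted clique
problem.

For matrix completion, the corresponding second logarithm was recently removed
by Hariri \cite{Har} and by Yan et al.\ \cite{Yan}. They construct dual
certificates using trace moments and $U$-statistics, respectively. In completion
the unreliable positions are known, whereas here they are not. Our proofs do not
use those results.

For compressive measurements, Tanner and Vary \cite{TV} give a restricted
isometry analysis with $O((r(m+n-r)+s)\log(mn/s))$ measurements. Their statement
is uniform over supports and covers other measurement ensembles, which ours is
not and does not. However, it requires $s/(mn)\lesssim(\mu r)^{-2}$, and its
logarithm multiplies the low-rank term. Gu and Banerjee \cite{GB} bound the sample
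size by the Gaussian widths of the individual descent cones. They use an
estimator that knows the norms of the components, and their bound depends on an
assumed angle between the cones.

McCoy and Tropp \cite{MT}, building on \cite{ALMT}, proved that compressive
demixing has a phase transition at the sum of the statistical dimensions of the
components. They assume that the components are rotated by independent Haar
orthogonal maps of the ambient space. That assumption excludes
\eqref{eq:cpcp}, where rank and sparsity refer to the same coordinates.
Theorem~\ref{thm:sharp} shows that the additive formula remains correct to first
order without rotations, and gives a weight that attains it. Each term of
$q_\star$ is known as the threshold for a single structure; see \cite{Sto,ALMT}
for $\psi$ and \cite{ALMT,DGM} for the low-rank term.

Two parts of our method are borrowed. Symmetrizing an $\ell^1$ norm, removing the
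absolute values by contraction, and projecting the random signs onto a subspace
is Talagrand's approach to embedding subspaces of $L_1$ \cite{Tal}; see also
\cite{CP}. We extend the resulting inequality from the subspace $T$ to all pairs
of matrices, with remainder terms that the CPCP objective controls. Bounding a
Gaussian width by approximating $G$ with a scaled subgradient follows
\cite{Sto,CRPW}. The difficulty of estimating this width for a low-rank plus
sparse model was pointed out in \cite[Section 3]{WGMM}.

\section{A General Sampling Inequality}\label{sec:gen}

We study perturbations $(L_0+A,S_0+B)$ directly, and always write $D=A+B$.

\paragraph{Duality and Optimality.} Let $\Omega_0$ be the support of $S_0$. The
directional derivatives of the two norms at $L_0$ and $S_0$ are
\[
f(A)=\ip{UV^*}{A}+\|A_\perp\|_*,\qquad
h(B)=\ip{\sign(S_0)}{B}+\|\mathcal P_{\Omega_0^c}B\|_1 .
\]
Put $\cC_\lambda=\{(A,B):f(A)+\lambda h(B)\le0\}$. By convexity, this cone contains
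every perturbation that does not increase the objective. We will place it inside
a cone of the form
\[
\cK_R=\bigl\{(A,B):\ \|A_\perp\|_*+\lambda\|B\|_1\le R\|D\|_F\bigr\}.
\]
In $\cK_R$, the equation $D=0$ forces $B=0$ and hence $A=0$. This gives the first
of two criteria.
\begin{itemize}
\item[\bf (S)] CPCP succeeds if $\cC_\lambda\subseteq\cK_R$ for some $R$ and no
pair in $\cC_\lambda$ has $D\in Q^\perp\setminus\{0\}$.
\item[\bf (F)] CPCP fails if each nonzero $\Lambda\in Q$ has $\ip{\Lambda}{D}>0$
for some pair in $\cC_\lambda$.
\end{itemize}
To see (F), note that at a minimizer there is a multiplier $\Lambda\in Q$ lying in
both $\partial\|\cdot\|_*(L_0)$ and $\lambda\,\partial\|\cdot\|_1(S_0)$. It is
nonzero because $\PT\Lambda=UV^*$, and it satisfies
$\ip{\Lambda}{D}\le f(A)+\lambda h(B)$.

Both criteria are governed by a Gaussian width. For a cone $\cC$ of pairs, define
\[
w(\cC)=\E_G\sup\bigl\{\ip{G}{D}:(A,B)\in\cC,\ \|D\|_F=1\bigr\}.
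\]
The next lemma is a standard consequence of Gordon's inequality; see
Appendix~\ref{app:gordon}.

\begin{lemma}\label{lem:gordon}
Let $\cC$ be a fixed cone containing a pair with $D\ne0$, and let $u>0$.
\begin{itemize}
\item[(a)] If $\sqrt{q-1}\ge w(\cC)+u$, then with probability at least
$1-e^{-u^2/2}$ no pair in $\cC$ has $D\in Q^\perp\setminus\{0\}$.
\item[(b)] If $\sqrt q\le w(\cC)-u$, then with probability at least
$1-e^{-u^2/2}$ each nonzero $\Lambda\in Q$ has $\ip{\Lambda}{D}>0$ for some pair
in $\cC$.
\end{itemize}
\end{lemma}

\paragraph{Splitting along $T$.} For all matrices $X,A,B$,
\begin{equation}\label{eq:split}
\ip{X}{B}=\ip{\PT X}{B}-\ip{X}{A_\perp}+\ip{\PTp X}{D}.
\end{equation}
We use this identity in two forms:
\begin{align}
|\ip{X}{B}|&\le\|\PT X\|_\infty\|B\|_1+\|X\|\,\|A_\perp\|_*+\|X\|_F\|D\|_F,
\label{eq:holder}\\
\ip{G}{D}&=\ip{G-\PTp W}{D}+\ip{W}{A_\perp}+\ip{W-\PT W}{B},\label{eq:G}
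\end{align}
where $W$ is arbitrary. Substituting $A=D-B$ in $\ip{UV^*}{A}$ also gives
\begin{equation}\label{eq:f}
f(A)\ge\|A_\perp\|_*-\|UV^*\|_\infty\|B\|_1-\sqrt r\,\|D\|_F .
\end{equation}

The following theorem says that $B$ can place much more than a fraction $\rho$ of
its $\ell^1$ mass on $\Omega$ only if $A_\perp$ or $D$ is large.

\begin{theorem}[\bf Sampling Inequality]\label{thm:sampling}
Let $\Omega\sim\mathrm{Ber}(\rho)$, let $\Sigma$ be Bernoulli--Rademacher with the
same $\rho$, and let $p\ge1$. Let $a_1,a_2,a_3>0$ be upper bounds for the $L^p$
norms of $\|\PT\Sigma\|_\infty$, $\|\Sigma\|$ and $\|\Sigma\|_F$, respectively.
Then with probability at least $1-e^{-p}$, all pairs $(A,B)$ satisfy
\[
\bigl|\,\|\PO B\|_1-\rho\|B\|_1\bigr|\le33\,N(A,B),\qquad
N(A,B):=a_1\|B\|_1+a_2\|A_\perp\|_*+a_3\|D\|_F .
\]
\end{theorem}

\begin{proof}
The function $N$ is a norm on pairs. All suprema below are over its unit ball.
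Let $\delta_{ij}$ be the indicator of $(i,j)\in\Omega$, let $\varepsilon_{ij}$ be
independent uniform signs, and put
\[
Z=\sup\Bigl|\sum_{ij}(\delta_{ij}-\rho)|B_{ij}|\Bigr|,\quad
Z_1=\sup\Bigl|\sum_{ij}\varepsilon_{ij}|\delta_{ij}B_{ij}|\Bigr|,\quad
Z_2=\sup\Bigl|\sum_{ij}\varepsilon_{ij}\delta_{ij}B_{ij}\Bigr| .
\]
Symmetrization gives $|Z|_p\le2|Z_1|_p$.

The contraction principle \cite[Theorem 4.12]{LT} states that
\[
\E\,\Phi\Bigl(\tfrac12\sup_{x\in K}\Bigl|\sum_i\varepsilon_i\varphi(x_i)\Bigr|\Bigr)
\le\E\,\Phi\Bigl(\sup_{x\in K}\Bigl|\sum_i\varepsilon_ix_i\Bigr|\Bigr)
\]
for bounded $K$, convex increasing $\Phi$, and $1$-Lipschitz $\varphi$ with
$\varphi(0)=0$. Apply it conditionally on $\Omega$, with $\Phi(x)=x^p$ and
$\varphi(x)=|x|$. This gives $|Z_1|_p\le2|Z_2|_p$.

The matrix $(\varepsilon_{ij}\delta_{ij})$ is Bernoulli--Rademacher, so we may call
it $\Sigma$. By \eqref{eq:holder},
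\[
Z_2\le\|\PT\Sigma\|_\infty/a_1+\|\Sigma\|/a_2+\|\Sigma\|_F/a_3 .
\]
Hence $|Z_2|_p\le3$ and $|Z|_p\le12$. By Markov's inequality, $Z\le12e<33$ with
probability at least $1-e^{-p}$. The claim follows by homogeneity.
\end{proof}

\section{Key Probabilistic Lemmas}\label{sec:prob}

This section bounds $a_1,a_2,a_3$ and gives a comparison lemma for the width
estimates. From now on $p=10\log m$. We use convex concentration
\cite[Theorem 6.10]{BLM}: a convex $1$-Lipschitz function of independent
variables in $[-K,K]$ exceeds its mean by more than $u$ with probability at most
$e^{-u^2/(8K^2)}$.

\begin{lemma}\label{lem:op}
Let $X\in\R^{m\times n}$ have iid symmetric entries with $\E X_{ij}^2\le v$ and
$|X_{ij}|\le K$. Then $\frac32t\sqrt v+CK\sqrt{\log m}$ bounds the $L^p$ norm of
$\|X\|$. It also bounds $\|X\|$ with probability at least $1-m^{-10}$.
\end{lemma}

\begin{proof}
For a fixed matrix $(b_{ij})$ with largest row and column Euclidean norms
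$\sigma_1,\sigma_2$, Bandeira and van Handel \cite[Theorem 3.1]{BvH} prove
\[
\E\|(G_{ij}b_{ij})\|\le1.1(\sigma_1+\sigma_2)+C\max_{ij}|b_{ij}|\sqrt{\log m}.
\]
Condition on $b_{ij}=|X_{ij}|$. By Jensen's inequality, replacing the random signs
of $X$ by Gaussians costs a factor of at most $\sqrt{\pi/2}$. Convex concentration
and a union bound give $\E(\sigma_1+\sigma_2)\le t\sqrt v+CK\sqrt{\log m}$. As
$1.1\sqrt{\pi/2}<3/2$, the stated bound holds for $\E\|X\|$. Convex concentration
for $\|X\|$ now gives both claims.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $\Sigma$ be Bernoulli--Rademacher with $0<\rho<1$. If $0<\xi\le1/2$ and
$\nu\log m\le\xi^2\ell$, then $\|\PT\Sigma\|_\infty$ has $L^p$ norm at most $14\xi$.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $\PT\Sigma$ is $X=\sum_{ab}c_{ab}\Sigma_{ab}$, where
$c_{ab}=\ip{\PT(e_ie_j^*)}{\PT(e_ae_b^*)}$. Thus $|c_{ab}|\le\nu$ and
$\sum c_{ab}^2\le\nu$. Put $u=\xi\ell$. For $|x|\le1$,
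\[
\E e^{ux\Sigma_{ab}}=1+\rho(\cosh(ux)-1)\le\exp\bigl(\rho x^2(\cosh u-1)\bigr).
\]
Since $e^u\le\rho^{-1/2}$ and $\ell\sqrt\rho\le1$, we have
$\rho(\cosh u-1)\le\rho u^2e^u\le u\xi$. Taking $x=\pm c_{ab}/\nu$ and multiplying
gives $\E e^{\pm uX/\nu}\le e^{u\xi/\nu}$. By Markov's inequality and a union
bound, for $y\ge0$,
\[
\mathbb P\Bigl[\|\PT\Sigma\|_\infty>\xi+\frac\nu u\bigl(\log(2mn)+y\bigr)\Bigr]
\le e^{-y}.
\]
Finally, $\nu/u\le\xi/\log m$ and $\log(2mn)\le3\log m$, and a standard exponential
variable has $L^p$ norm at most $p$. The total is $\xi+3\xi+10\xi$.
\end{proof}

Convex concentration also bounds the $L^p$ norm of $\|\Sigma\|_F$ by
$\sqrt s+C\sqrt{\log m}$. Inserting the three estimates into
Theorem~\ref{thm:sampling} gives the following.

\begin{proposition}\label{prop:sampling}
There is a numerical $C_0\ge1$ such that, if $0<\xi\le1/2$ and
$\nu\log m\le\xi^2\ell$, then with probability at least $1-m^{-10}$ all pairs
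$(A,B)$ satisfy
\begin{equation}\label{eq:samp}
\|\PO B\|_1\le(\rho+C_0\xi)\|B\|_1+C_0\sqrt{\rho m+\log m}\,\|A_\perp\|_*
+C_0\sqrt{s+\log m}\,\|D\|_F .
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:cx}
Let $W$ have iid symmetric entries with $\E(|W_{ij}|-x)_+\le\E(|g|-x)_+$ for all
$x\ge0$. Then
\[
\E\|W\|\le t,\qquad \E(\|W\|-t)_+\le1,\qquad
\E\|\PT W\|_\infty\le\sqrt{6\nu\log m}.
\]
\end{lemma}

\begin{proof}
By symmetry, $\E(W_{ij}-x)_+\le\E(g-x)_+$ for all real $x$. Both variables have mean
zero, so $\E\varphi(W_{ij})\le\E\varphi(g)$ for every convex $\varphi$
\cite[Section 3.A]{SS}. Replacing one entry at a time gives
$\E\Phi(W)\le\E\Phi(G)$ for convex Lipschitz $\Phi$. It therefore suffices to treat
$W=G$. The first two bounds follow from $\E\|G\|\le t$ and
$\operatorname{Var}\|G\|\le1$. The entries of $\PT G$ are centered Gaussians of
variance at most $\nu$, so $\E\|\PT G\|_\infty\le\sqrt{2\nu\log(2mn)}$.
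\end{proof}

\section{Proof of Theorem \ref{thm:main}: Compressive PCP Recovery}\label{sec:pf1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\theta=1-2\rho_0$ and $\xi=\theta/(8C_0)$, and take $c_r=\xi^2/2$ and
$c_\lambda=1/(4C_0)$. Then \eqref{eq:H1} says that $\nu\log m\le\xi^2\ell$.
Paragraph (i) places all the cones $\cC_\lambda$ inside one deterministic $\cK_R$,
paragraph (ii) bounds its width, and paragraph (iii) applies criterion (S).

\paragraph{(i) Enclosing the cone.} Suppose that \eqref{eq:samp} holds. For any
$S_0$ supported in $\Omega$ we have $h(B)\ge\|B\|_1-2\|\PO B\|_1$. Together with
\eqref{eq:f} and \eqref{eq:samp}, this shows that every $(A,B)\in\cC_\lambda$
satisfies
\begin{multline*}
\bigl(1-2C_0\lambda\sqrt{\rho m+\log m}\bigr)\|A_\perp\|_*
+\Bigl(1-2\rho-2C_0\xi-\frac{\|UV^*\|_\infty}{\lambda}\Bigr)\lambda\|B\|_1\\
\le\bigl(\sqrt r+2C_0\lambda\sqrt{s+\log m}\bigr)\|D\|_F .
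\end{multline*}
By \eqref{eq:H2}, the first bracket is at least $1/2$ and the second is at least
$\theta-\theta/4-\theta/2=\theta/4$. Also $2C_0\lambda\sqrt{\log m}\le1/2\le\sqrt r$.
Therefore
\[
\cC_\lambda\subseteq\cK_R,\qquad R=C\theta^{-1}\sqrt{r+\lambda^2s}.
\]

\paragraph{(ii) Bounding the width.} Let $\tau=\sqrt{2\ell}$ and $W=\clip_\tau G$.
With $\phi$ the standard normal density,
\begin{equation}\label{eq:tail}
\E(|g|-\tau)_+^2=2\int_0^\infty x^2\phi(x+\tau)\,dx\le e^{-\tau^2/2}.
\end{equation}
Since $G-\PTp W=\PT G+\PTp(G-W)$, it follows that $\E\|G-\PTp W\|_F^2\le2mr+s$.
Lemma~\ref{lem:cx} gives $\E\|W\|\le2\sqrt m$ and
$\E\|\PT W\|_\infty\le\xi\sqrt{6\ell}\le\tau$. Moreover $\|W\|_\infty\le\tau$.
A pair in $\cK_R$ with $\|D\|_F=1$ has $\|A_\perp\|_*\le R$ and
$\|B\|_1\le R/\lambda$. So \eqref{eq:G} yields
\[
w(\cK_R)\le\sqrt{2mr+s}+2R\Bigl(\sqrt m+\frac\tau\lambda\Bigr)
\le C\theta^{-1}\sqrt{(r+\lambda^2s)(m+\lambda^{-2}\ell)} .
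\]
The last step uses $(r+\lambda^2s)(m+\lambda^{-2}\ell)\ge mr+s\log2$.

\paragraph{(iii) Probability.} If $q=mn$, then $Q^\perp=\{0\}$ and paragraph (i)
suffices. Otherwise, for $C_Q$ large, \eqref{eq:H3} gives
$\sqrt{q-1}\ge w(\cK_R)+\sqrt{20\log m}$. By Lemma~\ref{lem:gordon}(a), with
probability at least $1-m^{-10}$ no pair in $\cK_R$ has
$D\in Q^\perp\setminus\{0\}$. This event depends only on $Q$, and \eqref{eq:samp}
depends only on $\Omega$. By a union bound both hold with probability at least
$1-2m^{-10}$. Then (S) applies to every $S_0$ supported in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
In (a), $\ell\le2\log m$, so
\[
\lambda^2(\rho m+\log m)\le\tfrac14c_\lambda^2\bigl(e^{-1}+2m^{-1}\log^2m\bigr)
\le c_\lambda^2 .
\]
Thus \eqref{eq:H2} holds for small $c$, and the product in \eqref{eq:H3} is at most
$C(mr+s\ell)$.

In (b), enlarge $\Omega$ to $\Omega'\sim\mathrm{Ber}(\rho')$ with
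$\rho'=\rho+r/n=d/(mn)$. Apply the theorem to $\Omega'$ with $\rho_0=1/4$. Since
$\rho'\le2c$, conditions \eqref{eq:H1} and \eqref{eq:H2} hold for small $c$ and
large $m$. The product in \eqref{eq:H3} is
$C_Q(mr+d)(1+\log(mn/d))\le4C_Q\,d\log(mn/d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}: Phase Transition}\label{sec:pf2}

Here $\Sigma=\sign(S_0)$ and $\Omega$ is its support. Widths are computed, and
Lemma~\ref{lem:gordon} is applied, conditionally on $\Sigma$. Since $s\to\infty$,
we have $\ell\le2\log m$ eventually, and both $|\Omega|/s$ and $|\Omega^c|/(mn-s)$
tend to one in probability.

The minimizer $\tau_\rho$ is the unique positive solution of
\begin{equation}\label{eq:stat}
\rho\tau=(1-\rho)\,\E(|g|-\tau)_+ .
\end{equation}
Since $\tau(|g|-\tau)_+\le g^2/4$, this gives $\rho\tau_\rho^2\le1/4$. As
$\tau\to\infty$ we have $\log\E(|g|-\tau)_+\sim-\tau^2/2$, so
$\tau_\rho\sim\sqrt{2\ell}$ as $\rho\to0$. By continuity,
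$\tau_\rho\asymp\sqrt\ell$ on $(0,\rho_0]$. For a level $\tau>0$, we will use the
matrix
\begin{equation}\label{eq:W}
W=\tau\Sigma+\POc\clip_\tau G .
\end{equation}
Its entries are iid and symmetric, and $\ip{W}{B}\le\tau h(B)$ for all $B$.

\begin{proof}[Proof of success in (a) and (c)]
Paragraphs (i) and (ii) are common to both parts, and paragraph (iii) chooses
$\tau$. Put $\xi=\sqrt{\nu\log m/\ell}$ and $\kappa=\|UV^*\|_\infty/\lambda$. In
both parts, eventually $\lambda t\sqrt\rho\le1/2$, and
\[
\xi\to0,\qquad\kappa\to0,\qquad\lambda\sqrt{\log m}\to0 .
\]
In particular, $\lambda\sqrt{\rho m+\log m}\le1$ eventually.

\paragraph{(i) Enclosing the cone.} By Section~\ref{sec:prob} and Markov's
inequality, with probability tending to one we have \eqref{eq:samp} and
\[
\lambda\|\Sigma\|\le\tfrac45,\qquad\|\PT\Sigma\|_\infty\le14e\xi,\qquad
\|\Sigma\|_F\le2\sqrt s .
\]
Let $(A,B)\in\cC_\lambda$. Using \eqref{eq:f}, and \eqref{eq:holder} with
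$X=\Sigma$, we get
\[
\tfrac15\|A_\perp\|_*+\lambda\|\POc B\|_1
\le(\kappa+14e\xi)\lambda\|B\|_1+(\sqrt r+2\lambda\sqrt s)\|D\|_F .
\]
With $\omega=1/(10C_0)$, inequality \eqref{eq:samp} gives
\[
\lambda\|\POc B\|_1\ge\omega\lambda\|\POc B\|_1
\ge\omega(1-\rho_0-C_0\xi)\lambda\|B\|_1-\tfrac1{10}\|A_\perp\|_*
-\tfrac1{10}\lambda\sqrt{s+\log m}\,\|D\|_F .
\]
Combining the two displays shows that, for large $m$, $\cC_\lambda\subseteq\cK_R$
with $R=C_1\sqrt{r+\lambda^2s}$. Here $C_1$ depends only on $\rho_0$.

\paragraph{(ii) A sharper width bound.} We now use $\cK_R$ only for error terms.
Take $W$ from \eqref{eq:W} and put $\beta=\tau/\lambda$. For
$(A,B)\in\cC_\lambda$,
\[
\ip{W}{B}\le\tau h(B)\le-\beta f(A)
=-\beta\ip{UV^*}{D}+\beta\ip{UV^*}{B}-\beta\|A_\perp\|_* .
\]
Insert this into \eqref{eq:G}. When $\|D\|_F=1$, paragraph (i) gives
$\|A_\perp\|_*\le R$ and $\|B\|_1\le R\beta/\tau$. Hence
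$\ip{G}{D}\le\|Y\|_F+R\beta\Delta$, where
\[
Y=(\PT G-\beta UV^*)+\PTp(G-W),\qquad
\Delta=\Bigl(\frac{\|W\|}{\beta}-1\Bigr)_++\frac{\|\PT W\|_\infty}{\tau}+\kappa .
\]
Define $q(\tau)=r(m+n)+\beta^2r+mnJ_\rho(\tau)$. The two parts of $Y$ are
orthogonal, so
\[
\E_G\|Y\|_F^2\le r(m+n)+\beta^2r+|\Omega|(1+\tau^2)+|\Omega^c|\,\E(|g|-\tau)_+^2
=(1+o_P(1))\,q(\tau).
\]
Also $(R\beta)^2=C_1^2(\beta^2r+\tau^2s)\le C_1^2q(\tau)$. If $\E\Delta\to0$, then
$\E_G\Delta=o_P(1)$, and therefore
\begin{equation}\label{eq:wupper}
w(\cC_\lambda)\le(1+o_P(1))\sqrt{q(\tau)} .
\end{equation}

\paragraph{(iii) Choosing the level.} For (a), take $\tau=\tau_\rho$. Then
$\beta=t$ and $q(\tau)=q_\star$. For $0\le x\le\tau$, equation \eqref{eq:stat} gives
\begin{align*}
\E(|W_{ij}|-x)_+&=\rho(\tau-x)+(1-\rho)\bigl[\E(|g|-x)_+-\E(|g|-\tau)_+\bigr]\\
&=(1-\rho)\,\E(|g|-x)_+-\rho x .
\end{align*}
For $x>\tau$ the left side is zero. So Lemma~\ref{lem:cx} applies to $W$, and
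$\E\Delta\le1/t+\xi\sqrt{6\ell}/\tau_\rho+\kappa\to0$.

For (c), take $\tau=\sqrt{2\log(mn/d)}$, which tends to infinity. Then
$\beta=\tau\sqrt m$, and \eqref{eq:tail} gives $q(\tau)\le(\tau^2+3)d$. Apply
Lemmas~\ref{lem:op} and~\ref{lem:inf} to $\Sigma$, and Lemma~\ref{lem:cx} to
$W-\tau\Sigma$. This gives
\[
\E\Delta\le\frac{\E\|\Sigma\|}{\sqrt m}+\frac2\tau+14\xi
+\frac{\sqrt{6\nu\log m}}{\tau}+\kappa\to0 .
\]
In both cases \eqref{eq:wupper} holds, so $\sqrt{q-1}-w(\cC_\lambda)\to\infty$ in
probability. Lemma~\ref{lem:gordon}(a) and (S) complete the proof.
\end{proof}

\begin{proof}[Proof of failure in (b) and (c)]
For (b) we use the cone $\cC_0=\{(A,B):f(A)\le0,\ h(B)\le0\}$, which lies in
every $\cC_\lambda$. By (F) and Lemma~\ref{lem:gordon}(b), it suffices to prove
$w(\cC_0)\ge(1-o_P(1))\sqrt{q_\star}$. The supremum defining a width is
$1$-Lipschitz in $G$, so it lies within $O_P(1)$ of its conditional mean. We
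therefore need only one pair in the cone, allowed to depend on $G$, for which
$\ip{G}{D}/\|D\|_F$ is large. Paragraphs (i)--(iii) construct it, and paragraph
(iv) does the same for (c). Write
\[
q_\star=q_L+q_S,\qquad q_L=r(m+n)+rt^2,\qquad q_S=mn\,\psi(\rho).
\]

\paragraph{(i) The low-rank direction.} Let $k=\lceil\sqrt{rn}\,\rceil$, so that
$r/k\to0$ and $k/n\to0$. The nonzero singular values $\sigma_i$ of $G_\perp$ are
those of an $(m-r)\times(n-r)$ standard Gaussian matrix. We claim that
$\sigma_k\ge(1-o_P(1))t$. It is enough to check this along subsequences on which
$n/m$ converges. If the limit is positive, it follows from the Marchenko--Pastur
law, which gives positive mass to every neighborhood of its upper edge. If the
limit is zero, it follows from the standard bound
$\sigma_{n-r}\ge\sqrt{m-r}-\sqrt n-O_P(1)$.

Let $M=\sum_{i\le k}u_iv_i^*\in T^\perp$ be formed from the top $k$ singular vector
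pairs of $G_\perp$. Let $G_0$ be the projection of $G$ onto the orthogonal
complement of $UV^*$ in $T$. Then $\|G_0\|_F^2=(1+o_P(1))r(m+n)$. Set
\[
A=G_0-t\,UV^*+\frac{tr}{k}M .
\]
We have $f(A)=-tr+tr=0$ and $\operatorname{rank}A\le2r+k\le3k$. Moreover,
\begin{align*}
\|A\|_F^2&=\|G_0\|_F^2+t^2r+t^2r^2/k=(1+o_P(1))q_L,\\
\ip{G}{A}&\ge\|G_0\|_F^2-O_P(t\sqrt r)+tr\sigma_k\ge(1-o_P(1))q_L .
\end{align*}

\paragraph{(ii) The sparse direction.} Take $\tau=\tau_\rho$ in \eqref{eq:W} and let
$H=G-W$. Then $\E H_{ij}^2=\psi(\rho)$, and by \eqref{eq:stat},
\[
\E\,G_{ij}H_{ij}=\rho+(1-\rho)\bigl[\E(|g|-\tau)_+^2+\tau\E(|g|-\tau)_+\bigr]
=\psi(\rho).
\]
Both $H_{ij}^2$ and $G_{ij}H_{ij}$ have second moment at most
\[
\E\,H_{ij}^2(|G_{ij}|+\tau)^2\le C\psi(\rho)\log m+Cm^{-2}.
\]
To see this, split at $|G_{ij}|=4\sqrt{\log m}$, and use
$|H_{ij}|\le|G_{ij}|+\tau$ and $\tau\le C\sqrt{\log m}$. Since $q_\star\ge m$,
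Chebyshev's inequality shows that $\|H\|_F^2$ and $\ip{G}{H}$ both equal
$q_S+o_P(q_\star)$.

The quantity $h(H)$ is a sum of $mn$ independent terms. Each has second moment
$\psi(\rho)$ and mean $-\rho\tau+(1-\rho)\E(|g|-\tau)_+=0$. So
$h(H)=O_P(\sqrt{q_S})$. With probability tending to one $\Omega$ is nonempty, and
we set
\[
B=H-\frac{h(H)}{|\Omega|}\,\Sigma .
\]
Then $h(B)=0$ and $\|B-H\|_F=|h(H)|/\sqrt{|\Omega|}=o_P(\sqrt{q_\star})$. Since
$\ip{G}{\Sigma}/\sqrt{|\Omega|}$ is standard normal, also
$\ip{G}{B-H}=o_P(\sqrt{q_\star})$.

\paragraph{(iii) Near orthogonality.} With probability tending to one,
$\|G\|_\infty\le4\sqrt{\log m}$. Apply Lemma~\ref{lem:op} to the symmetric entries
$H_{ij}\mathbf 1\{|G_{ij}|\le4\sqrt{\log m}\}$. With probability tending to one, we
obtain $\|H\|\le3\sqrt{m\psi(\rho)}+C\log m$, and so
\[
k\|H\|^2\le C(k/n)\,q_S+Ck\log^2m=o(q_\star),
\]
where we used $k\le2\sqrt{mr}\le2\sqrt{q_\star}$. Hence
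$|\ip{A}{H}|\le\sqrt{3k}\,\|A\|_F\|H\|=o_P(q_\star)$. The pair $(A,B)\in\cC_0$ thus
has $\|D\|_F^2=(1+o_P(1))q_\star$ and $\ip{G}{D}\ge(1-o_P(1))q_\star$. This
proves (b).

\paragraph{(iv) The weight $1/\sqrt m$.} Let $\tau=\sqrt{2\log(mn/d)}$, fix
$\epsilon\in(0,1)$, and put
\[
I=\{(i,j)\notin\Omega:|G_{ij}|\ge(1-\epsilon)\tau\}.
\]
The size $|I|$ is binomial with mean $mn\exp(-((1-\epsilon)^2+o(1))\tau^2/2)$,
whereas $d=mne^{-\tau^2/2}$. So $d/|I|=o_P(1)$. With
$d'=mr+|\Omega|=(1+o_P(1))d$, set
\[
A=-\sqrt m\,UV^*,\qquad B=-\Sigma+\frac{d'}{|I|}\,\mathcal P_I\sign(G).
\]
Then $f(A)+\lambda h(B)=-r\sqrt m+(d'-|\Omega|)/\sqrt m=0$, so
$(A,B)\in\cC_\lambda$. We have $\|\sqrt m\,UV^*+\Sigma\|_F^2=d'+O_P(\sqrt d)$, and
the second term of $B$ has squared norm $d'^2/|I|=o_P(d)$. Therefore
\[
\|D\|_F^2=(1+o_P(1))d,\qquad\ip{G}{D}\ge(1-\epsilon)\tau d'-O_P(\sqrt d).
\]
It follows that $w(\cC_\lambda)\ge(1-\epsilon-o_P(1))\sqrt{2d\log(mn/d)}$. Choose
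$\epsilon$ with $(1-\epsilon)^2>1-\eta$, and apply Lemma~\ref{lem:gordon}(b) and (F).
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:gordon}: Random Subspaces}\label{app:gordon}

\begin{proof}
For a compact subset $X$ of a unit sphere, write $w(X)=\E\max_{x\in X}\ip{z}{x}$
with $z$ standard Gaussian. Gordon's comparison inequality \cite{Gor} gives, for two
such sets and a standard Gaussian matrix $\Gamma$,
\[
\E\min_{x\in X}\max_{y\in Y}\ip{y}{\Gamma x}\ge w(Y)-w(X).
\]
The min--max is $1$-Lipschitz in $\Gamma$. So if $w(Y)-w(X)\ge u$, it is positive
with probability at least $1-e^{-u^2/2}$.

Realize $Q$ as the row space of a $q\times mn$ Gaussian matrix $\Gamma$. Let
$\mathcal D$ be the closure of $\{D:(A,B)\in\cC,\ \|D\|_F=1\}$, and recall that
$\sqrt{q-1}\le w(\mathbb S^{q-1})\le\sqrt q$. For (a), take $X=\mathcal D$ and
$Y=\mathbb S^{q-1}$; positivity means that $\Gamma D\ne0$ on $\mathcal D$. For (b),
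apply the inequality to $\Gamma^*$ with $X=\mathbb S^{q-1}$ and $Y=\mathcal D$. Each
nonzero $\Lambda\in Q$ then has a positive inner product with a point of
$\mathcal D$, and hence with a point of the set before closure.
\end{proof}

\section{Proof of Proposition \ref{prop:obs}: Obstructions}\label{app:obs}

\begin{proof}
In each case we find $B$ with $f(-B)+\lambda h(B)<0$. The direction $(-B,B)$ is
feasible for every $Q$, and a small step along it lowers the objective.

(a) We adapt the block construction of Cand\`es and Tao \cite{CT}. Let $U$ consist
of the first $r$ vectors of the orthonormal discrete cosine basis of $\R^m$. Its
first column has all entries $1/\sqrt m$, and $\|U\|_\infty\le\sqrt{2/m}$. Let the
columns of $V$ be $k^{-1/2}\mathbf 1_{I_l}$ for disjoint sets $I_1,\dots,I_r$ of size
$k$, and put $L_0=UV^*$. Then \eqref{eq:inc} and \eqref{eq:joint} hold with
$\mu r=2n/k\le8n\log(2/\rho)/\log m$.

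Since $(\rho/2)^k\ge m^{-1/2}$, with probability at least $1-e^{-\sqrt m}$ some row
$i$ of $S_0$ is negative on all of $I_1$. Then $B=e_i\mathbf 1_{I_1}^*$ lies in $T$,
with $f(-B)=-\sqrt{k/m}$ and $h(B)=-k$.

(b) Take $B=UV^*$. Then $f(-B)=-r$ and $h(B)\le\|UV^*\|_1=r/\|UV^*\|_\infty$.

(c) Take $B=-\sign(S_0)$. Then $f(-B)\le\|B\|_*\le\sqrt{n\|S_0\|_0}$ and
$h(B)=-\|S_0\|_0$.

(d) Take $B=L_0$. Then $f(-B)=-\sqrt{mn}$ and $h(B)=mn-2|\Omega|\le0$.
\end{proof}

\end{document}
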